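# Prime angles: a short proof that $m$ points cannot realise $2m-3$ arbitrary angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balister, Bollobás, Füredi, Leader and Walters proved that some set of $2m-3$ angles cannot be realised by $m$ points in any dimension. We give a one-page, self-contained proof, which also identifies such a set: the angles $2^{-k},3^{-k},5^{-k},\dots$, taken over the first $2m-3$ primes, for any sufficiently large $k$. The proof uses a convergent subsequence, a count of monomials and unique factorisation.

## 1. Introduction

A set of points in a Euclidean space *realises* an angle $\theta\in(0,\pi)$ if $\angle ABC=\theta$ for three of its points $A,B,C$. Füredi and Szigeti asked how many points are needed to realise a prescribed set of angles (see [2]).

Balister, Bollobás, Füredi, Leader and Walters [2, Theorem 1] showed that, for $m\ge5$, any $2m-4$ distinct angles can be realised by $m$ points in the plane. Their main theorem says that extra dimensions do not improve this bound.

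**Theorem A** ([2, Theorem 2]). *For every $m\ge2$ there is a set of $2m-3$ distinct angles that is not realised by any arrangement of $m$ points in any dimension.*

The only previous proof I know is the one in [2]. Two probabilistic lemmas bound the distortion of an angle under a random projection to the plane. A transcendence-degree argument gives a polynomial relation among planar angles. A recursive construction then produces intervals of angles that violate this relation and are wide enough to absorb the distortion.

We prove the following more specific statement, which immediately implies Theorem A.

**Theorem 1.** *Let $m\ge2$ and $n=2m-3$, and let $p_1,\dots,p_n$ be the first $n$ primes. For every sufficiently large integer $k$, no $m$ points in any Euclidean space realise all of the angles*
$$p_1^{-k},\ p_2^{-k},\ \dots,\ p_n^{-k}.$$

**What is new.** We prescribe the angles in advance and work with their *rates of decay* as $k\to\infty$. Along a subsequence, the planes containing the angles converge in direction. One fixed linear map to the plane then preserves every rate exactly, so no distortion has to be estimated or absorbed. This removes both probabilistic lemmas and the recursive construction. No result of [2] is used.

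**What is borrowed.** The idea of projecting small angles to the plane, and there contradicting a polynomial relation by means of a dominant term, comes from [2]. The principle that independent rates of decay force algebraic independence is classical in valuation theory [1] and in the theory of logarithmic limit sets [3]. The count in Step 2 is the standard elementary proof that $n$ rational functions of $n-1$ variables are algebraically dependent.

## 2. Proof of Theorem 1

Two points realise no angle in $(0,\pi)$, so let $m\ge3$. Suppose that for infinitely many $k$ there are points $x_1,\dots,x_m$ realising all the angles $\theta_j=p_j^{-k}$. Their affine span has dimension less than $m$, so we may take them in $\mathbb R^m$.

Write $\theta_j=\angle x_ax_bx_c$, where the triple $(a,b,c)$ depends on $j$, and number the points so that $\theta_1=\angle x_2x_1x_3$. Put $\tau_j=\tan\theta_j$. There are orthonormal vectors $u_j,v_j$ such that
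$$x_a-x_b\parallel u_j,\qquad x_c-x_b\parallel u_j+\tau_jv_j, \tag{1}$$
where $\parallel$ means "is a nonzero real multiple of".

Pass to a subsequence of $k$ on which all $n$ triples $(a,b,c)$ are constant and each pair $(u_j,v_j)$ converges to an orthonormal pair $(u_j^*,v_j^*)$. From now on, $k$ is large and belongs to this subsequence.

**Step 1: map to the plane.** Fix a real-linear map $L:\mathbb R^m\to\mathbb R^2=\mathbb C$ with $\det(Lu_j^*,Lv_j^*)\ne0$ for every $j$. Such a map exists because each of these determinants is a nonzero polynomial in the entries of $L$, and hence so is their product. Then $Lu_j\neq0$, and $w_j=Lv_j/Lu_j$ tends to a non-real limit. Thus $\operatorname{Im}w_j\to\gamma_j\ne0$.

Since $L(x_2-x_1)\parallel Lu_1\ne0$, we may set
$$z_r=\frac{L(x_r-x_1)}{L(x_2-x_1)}\qquad(1\le r\le m),$$
so that $z_1=0$ and $z_2=1$. For the triple $(a,b,c)$ belonging to $j$, define real $f_j,g_j$ by
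$$g_j+if_j=(z_c-z_b)\,\overline{(z_a-z_b)}. \tag{2}$$
By (1),
$$g_j+if_j\ \parallel\ (Lu_j+\tau_jLv_j)\,\overline{Lu_j}\ \parallel\ 1+\tau_jw_j .$$
As $p_j^k\tau_j\to1$, we have $g_j\neq 0$, and
$$t_j:=\frac{f_j}{g_j}=\frac{\tau_j\operatorname{Im}w_j}{1+\tau_j\operatorname{Re}w_j}
\qquad\text{satisfies}\qquad p_j^k\,t_j\to\gamma_j\ne0. \tag{3}$$

**Step 2: count monomials.** By (2), $f_j$ and $g_j$ are given by fixed polynomials of degree at most $2$ in the $2m-4=n-1$ real coordinates of $z_3,\dots,z_m$. Let $D=(2n)^n$. The $D^n$ polynomials
$$\prod_{j=1}^n f_j^{\,e_j}g_j^{\,D-1-e_j},\qquad e\in\{0,\dots,D-1\}^n,$$
have degree less than $2nD$. They therefore lie in a space of dimension at most $(2nD)^{n-1}<D^n$, and so are linearly dependent.

Evaluate a nontrivial dependence at $z_3,\dots,z_m$ and divide by $\prod_jg_j^{D-1}$. Writing $t^e=t_1^{e_1}\cdots t_n^{e_n}$, we obtain
$$\sum_e\alpha_e\,t^e=0, \tag{4}$$
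where the real coefficients $\alpha_e$ are not all zero and do not depend on $k$.

**Step 3: let $k\to\infty$.** Put $N_e=p_1^{e_1}\cdots p_n^{e_n}$. By (3), $N_e^k\,t^e$ tends to a finite nonzero limit. By unique factorisation, the integers $N_e$ are distinct. Let $N$ be the least $N_e$ with $\alpha_e\ne0$, and multiply (4) by $N^k$. One term tends to a nonzero limit and all the others tend to $0$, a contradiction. $\blacksquare$

## 3. What else the proof gives

The proof of Theorem A is complete. The same argument shows more generally that the exponential rates at which the angles of $m$ points can degenerate span a rational vector space of dimension at most $2m-4$.

**Theorem 2.** *Let $m\ge3$ and $n=2m-3$. For each $k$ in an infinite set of positive integers, let $\theta_1(k),\dots,\theta_n(k)\in(0,\pi)$ be realised by $m$ points in some Euclidean space. Suppose that*
$$\sin\theta_j(k)=\exp(-\lambda_jk+o(k))$$
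*for positive real numbers $\lambda_1,\dots,\lambda_n$. Then $\lambda_1,\dots,\lambda_n$ are linearly dependent over $\mathbb Q$.*

*Proof.* Since $\sin\theta_j\to0$, the number $\tau_j=\tan\theta_j$ is defined for large $k$, and $|\tau_j|=\exp(-\lambda_jk+o(k))$. Relation (1) holds for obtuse as well as acute angles. The formula for $t_j$ in (3) and the relation (4) needed only (1) and $\tau_j\to0$, so both still hold along a subsequence. In particular,
$$|t^e|=\exp\Big(-k\sum_je_j\lambda_j+o(k)\Big).$$
If the $\lambda_j$ were independent over $\mathbb Q$, the sums $\sum_je_j\lambda_j$ would be distinct. One nonzero term of (4) would then dominate all the others, which is impossible. $\blacksquare$

Take $\lambda_j=\log p_j$ and fix $C>1$. Theorem 2 shows that, for all large $k$, no $m$ points realise angles $\theta_1,\dots,\theta_n$ with
$$C^{-1}p_j^{-k}<\sin\theta_j<Cp_j^{-k}\qquad(1\le j\le n).$$
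This also proves two supplementary remarks made in [2]: the set of unrealisable $n$-tuples has nonempty interior, and the angles may be taken near $\pi$ as well as near $0$.

## 4. Comparison with the original proof

The numbering is that of the arXiv version of [2].

| Ingredient in [2] | Replacement here |
|---|---|
| Gaussian estimate for the length of a randomly projected vector (Lemma 13) | Not needed |
| Two-sided distortion bound for a Haar-random projection (Lemma 14), followed by a union bound | Any fixed linear map that is injective on the $n$ limiting planes |
| Transcendence degree, and a polynomial covering all choices of triples (Theorem 10 and Lemma 11) | A count of monomials for one fixed list of triples |
| Forbidden intervals of planar angles, built from a monomial order and recursively chosen scales (Theorem 15) | Unique factorisation |

The compactness step gives no numerical value for the threshold on $k$. Theorem A does not require one, and no numerical angles are given in [2], where they depend on the coefficients of a polynomial that is only shown to exist.
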